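# A short proof of uniform subellipticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ter Elst and Robinson proved that a global subelliptic estimate for a second-order operator extends to the powers of the operator, and that the uniform Hörmander condition of order $r$ implies such an estimate with the optimal exponent $1/r$. We give short proofs of both theorems by working on one dyadic frequency annulus at a time. The argument consists of three applications of Taylor's formula and a bootstrap. It also gives an endpoint not covered by the original proof.

## 1. Results and background

Write $\|\cdot\|$ for the norm of $L^2=L^2(\mathbb R^d)$ and put $\Delta=-\sum_a\partial_a^2$. Let $W^s$ be the Sobolev space with norm $\|u\|_s=\|(I+\Delta)^{s/2}u\|$, and let $W^\infty=\bigcap_sW^s$. The *spectrum* of a function is the support of its Fourier transform.

Put $D_0=I$ and $D_a=-i\partial_a$ for $1\le a\le d$. Fix an integer $m\ge1$ and a matrix $c=(c_{ab})_{a,b=0}^d$ of complex functions in $W^{m+1,\infty}(\mathbb R^d)$. Define

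$$
Lu=L_cu=\sum_{a,b=0}^dD_a(c_{ab}D_bu),\qquad h(u)=\sum_{a,b=0}^d(c_{ab}D_bu,D_au).
$$

We assume that $H_0=L|_{W^\infty}$ is symmetric and nonnegative, as it is when $c(x)$ is Hermitian and positive semidefinite. The operator is *subelliptic of order* $\gamma\in(0,1]$ if

$$
\|\Delta^{\gamma/2}v\|^2\le C\big(h(v)+\|v\|^2\big)\qquad(v\in W^\infty).\tag{S}
$$

We shall need only the following immediate consequence of (S): for some $C$ and all integers $j\ge1$,

$$
4^{\gamma j}\|v\|^2\le C\big(h(v)+\|v\|^2\big)\quad\text{if } v\in L^2 \text{ has spectrum in } 2^{j-1}\le|\xi|\le2^{j+1}.\tag{A}
$$

**Theorem 1.** *Assume* (S), *or just* (A). *Then $H_0$ is essentially self-adjoint. If $H$ is its closure and $0\le\alpha\le1+\frac m{2\gamma}$, then $D(H^\alpha)\subset W^{2\alpha\gamma}=D(\Delta^{\alpha\gamma})$ and*

$$
\|u\|_{2\alpha\gamma}\le C_\alpha\|(I+H)^\alpha u\|\qquad(u\in D(H^\alpha)).\tag{1}
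$$

*In particular, if the coefficients are in $C_b^\infty$, this holds for all $\alpha\ge0$.*

Now let $X_1,\dots,X_N$ be real vector fields with coefficients in $C_b^\infty(\mathbb R^d)$. The *brackets of length* $1$ are the $X_i$. Those of length $\ell+1$ are the fields $[X_i,Y]$ with $Y$ of length $\ell$. The *uniform Hörmander condition of order $r$* says that each $\partial_a$ is a linear combination, with coefficients in $C_b^\infty$, of brackets of length at most $r$.

**Theorem 2.** *Under this condition, $H_0=\sum_iX_i^*X_i$ satisfies* (S) *with $\gamma=1/r$. For every $\alpha\ge0$ one has $D(H^\alpha)\subset D(\Delta^{\alpha/r})$, and* (1) *holds with $\gamma=1/r$.*

### Previous results

Hörmander [Hö] proved the local form of (S) for sums of squares for every $\gamma<1/r$. Kohn's short proof [Ko] gives an exponent that decays exponentially in $r$. Rothschild and Stein [RS] reached $\gamma=1/r$ by lifting and approximation by nilpotent groups. Bolley, Camus and Nourrigat [BCN] treated systems of pseudodifferential operators. Fefferman and Phong [FP] proved the local form of (1) for $\alpha=1$ and smooth coefficients, using pseudodifferential calculus. Herzog and Totz [HT] give local regularity results for nonsmooth coefficients. For the special case of the kinetic vector fields, Niebel [Ni] recently gave a direct proof of the sharp estimate.

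The global theorems are due to ter Elst and Robinson [ER, Theorem 1.1, Corollary 1.2 and Theorem 1.3]. Theirs is the only proof of the full statements that I know. They state Theorem 1 under (S) for $0\le\alpha<\frac12(m+1+\gamma^{-1})$. Our range contains theirs, since

$$
1+\frac m{2\gamma}-\frac{m+1+\gamma^{-1}}2=\frac{(m-1)(\gamma^{-1}-1)}2\ge0.
$$

### What is new

The main contribution is the simpler proof.

* For Theorem 1, [ER] constructs the semigroup on Sobolev spaces by the Lumer–Phillips theorem, identifies cores there, and estimates double commutators with the heat semigroup and with integer and fractional powers of $I+\Delta$. Here there is one double commutator, which is an explicit second difference. The argument applies directly to $L^2$ solutions, so neither the semigroup nor the cores are needed.
* For Theorem 2, [ER] uses the Campbell–Baker–Hausdorff formula, Hörmander's calculus of Hölder norms along multiples and sums of vector fields, an induction on Hölder exponents, and real interpolation with reiteration. All of this is replaced by one elementary inequality, Lemma 6. On an annulus its error terms are simply absorbed, which gives the exponent $1/r$ at once.

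The statement also improves slightly. Iterating [ER, Theorem 2.8] would give $\alpha<1+m/(2\gamma)$, but the endpoint is obtained there only for $\gamma=1$.

The ingredients are classical. The use of double commutators in this problem comes from [FP] and [ER], and [ER] also uses them to upgrade a Besov-type estimate. The identity in Lemma 3 is the one behind the IMS localization formula [CFKS]. The splitting of the coefficients in Lemma 4 is Bony's [Bo]. Approximating brackets by commutators of flows is standard; see [Hö] and [NSW].

Apart from textbook facts on Fourier transforms, flows and self-adjoint operators, we use only the following.

**Heinz's inequality** [He]. *Let $A,B$ be nonnegative self-adjoint operators with $D(A)\subset D(B)$ and $\|Bu\|\le\|Au\|$ on $D(A)$. If $0\le\theta\le1$, then $D(A^\theta)\subset D(B^\theta)$ and $\|B^\theta u\|\le\|A^\theta u\|$ on $D(A^\theta)$.*

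Constants implicit in $\lesssim$ are independent of the function being estimated, of the dyadic indices, and of the small parameters $t$ and $\delta$.

## 2. Proof of Theorem 1

Fix a real $\chi\in C_c^\infty(\mathbb R^d)$ with $\chi=1$ for $|\xi|\le1$ and $\chi=0$ for $|\xi|\ge2$. For $j\in\mathbb Z$ let $S_j$ be the Fourier multiplier with symbol $\chi(2^{-j}\xi)$. Put $P_0=S_0$, and $P_j=S_j-S_{j-1}$ for $j\ge1$.

The function $u_j=P_ju$ has spectrum in $2^{j-1}\le|\xi|\le2^{j+1}$, with the lower bound omitted when $j=0$. We have $u=\sum_{j\ge0}u_j$, and Plancherel's theorem gives the equivalence

$$
\|u\|_s^2\asymp\sum_{j\ge0}4^{sj}\|u_j\|^2\qquad(s\in\mathbb R).\tag{2}
$$

**Lemma 3.** *For $v\in W^\infty$ and $j\ge0$,*

$$
h(P_jv)\le\operatorname{Re}(P_jLv,P_jv)+C4^{-j}\|v\|_1^2 .
$$

*Proof.* Write $P=P_j$. Since $[P,[P,L]]=P^2L-2PLP+LP^2$ and $P$ commutes with each $D_a$,

$$
2\operatorname{Re}(PLv,Pv)-2h(Pv)=\sum_{a,b}\big([P,[P,c_{ab}]]D_bv,D_av\big).
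$$

Let $p$ be the convolution kernel of $P$. By scaling, $\int|y||p(y)|\,dy\lesssim2^{-j}$. For $f=c_{ab}$ we have

$$
[P,[P,f]]w(x)=\iint p(y)p(z)\big\{f(x-y-z)-f(x-y)-f(x-z)+f(x)\big\}\,w(x-y-z)\,dy\,dz.
$$

The expression in braces has modulus at most $|y||z|\,\|\nabla^2f\|_\infty$. Minkowski's inequality gives $\|[P,[P,f]]w\|\lesssim4^{-j}\|w\|$, and the lemma follows. ∎

The next lemma shows that the high-frequency part of the coefficients contributes only an error of order zero.

**Lemma 4.** *Let $k\ge0$ and $\rho_k=c-S_{k-3}c$. For $u\in L^2$ and $-1\le\sigma\le m$,*

$$
\|L_{\rho_k}u_k\|_\sigma\lesssim2^{k\sigma}\|u_k\|.
$$

*Proof.* Since $\chi=1$ near $0$, the kernel of $S_{k-3}$ has integral $1$ and all its moments of positive order vanish. Taylor's formula therefore gives $\|f-S_{k-3}f\|_\infty\lesssim2^{-kn}\|f\|_{W^{n,\infty}}$ for each integer $n\ge0$. Hence, for $|\beta|\le m+1$,

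$$
\|\partial^\beta\rho_k\|_\infty\lesssim2^{k(|\beta|-m-1)}.
$$

Also $\|\partial^\beta D_bu_k\|\lesssim2^{k(|\beta|+1)}\|u_k\|$ by Plancherel's theorem. Leibniz's rule now gives

$$
\|(\rho_k)_{ab}D_bu_k\|_\tau\lesssim2^{k(\tau-m)}\|u_k\|
$$

for $\tau=0$ and $\tau=m+1$. By Hölder's inequality on the Fourier side, this holds for all $\tau\in[0,m+1]$. Take $\tau=\sigma+1$, apply $D_a$, and use $m\ge1$. ∎

Multiplication by $c_{ab}$ is bounded on $W^1$ and, by duality, on $W^{-1}$. Thus $L$ is bounded from $L^2$ to $W^{-2}$, and $Lu$ is defined for every $u\in L^2$.

**Proposition 5.** *Assume* (A) *and let $0\le s\le m$. If $u\in L^2$ and $Lu\in W^s$, then $u\in W^{s+2\gamma}$ and*

$$
\|u\|_{s+2\gamma}\lesssim\|Lu\|_s+\|u\|.
$$

*Proof.* It suffices to show that, if $-\gamma\le\sigma\le s$ and $u\in W^{\sigma+\gamma}$, then $u\in W^{\sigma+2\gamma}$ and

$$
\|u\|_{\sigma+2\gamma}\lesssim\|Lu\|_\sigma+\|u\|_{\sigma+\gamma}.\tag{3}
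$$

Indeed, we may then start at $\sigma=-\gamma$ and repeatedly replace $\sigma$ by $\min(\sigma+\gamma,s)$.

Put $e_k=L_{\rho_k}u_k$. By Lemma 4 and (2),

$$
\sum_k\|e_k\|_\sigma\lesssim\sum_k2^{-k\gamma}\|u\|_{\sigma+\gamma}\lesssim\|u\|_{\sigma+\gamma}.
$$

Consequently

$$
g:=Lu-\sum_ke_k=\sum_k(Lu_k-e_k)\quad\text{satisfies}\quad\|g\|_\sigma\lesssim\|Lu\|_\sigma+\|u\|_{\sigma+\gamma},\tag{4}
$$

where the series converge in $W^{-2}$.

The $k$th term of the last series equals $L_{S_{k-3}c}u_k$, and $S_{k-3}c$ has spectrum in $|\xi|\le2^{k-2}$. So this term has spectrum in $2^{k-2}\le|\xi|\le2^{k+2}$, with the lower bound omitted when $k=0$. It is therefore annihilated by $P_j$ unless $|k-j|\le2$. Set

$$
v_j=\sum_{|k-j|\le2}u_k\in W^\infty,\qquad n_j=\sum_{|k-j|\le2}\|u_k\|.
$$

Then

$$
P_jv_j=u_j,\qquad\|v_j\|_1\lesssim2^jn_j,\qquad P_jLv_j=P_jg+\sum_{|k-j|\le2}P_je_k.
$$

The last sum has norm $\lesssim n_j$, by Lemma 4 with exponent $0$.

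Apply (A) to $u_j$ (for $j=0$ the inequality is trivial), and then Lemma 3 to $v_j$. This gives

$$
4^{\gamma j}\|u_j\|^2\lesssim h(P_jv_j)+\|u_j\|^2\lesssim\|P_jg\|\,\|u_j\|+n_j^2.
$$

By the arithmetic–geometric mean inequality,

$$
4^{\gamma j}\|u_j\|^2\lesssim4^{-\gamma j}\|P_jg\|^2+n_j^2 .
$$

Multiply by $4^{(\sigma+\gamma)j}$ and sum over $j$. By (2) we get $\|u\|_{\sigma+2\gamma}^2\lesssim\|g\|_\sigma^2+\|u\|_{\sigma+\gamma}^2$. Together with (4), this proves (3). ∎

**Proof of Theorem 1.** Suppose $u\in L^2$ is orthogonal to the range of $I+H_0$. By symmetry, $Lu=-u$ as distributions. Repeated use of Proposition 5 gives $u\in W^1$, and hence $h(u)+\|u\|^2=0$. Since $h\ge0$ on $W^1$ by density, $u=0$. Thus $I+H_0$ has dense range, and the nonnegative symmetric operator $H_0$ is essentially self-adjoint. By continuity of $L\colon L^2\to W^{-2}$, we have $Hu=Lu$ on $D(H)$.

Proposition 5 with $s=0$ gives the inclusion and the estimate (1) for $\alpha=1$. Heinz's inequality, with $A=C(I+H)$ and $B=(I+\Delta)^\gamma$, gives them for $0\le\alpha\le1$.

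Finally, let $1<\alpha\le1+m/(2\gamma)$ and suppose they hold for $\alpha-1$. Put $s=2\gamma(\alpha-1)\le m$. If $u\in D(H^\alpha)$, then $Hu\in D(H^{\alpha-1})\subset W^s$. By Proposition 5, $u\in W^{2\alpha\gamma}$ and

$$
\|u\|_{2\alpha\gamma}\lesssim\|Hu\|_s+\|u\|\lesssim\|(I+H)^{\alpha-1}Hu\|+\|u\|\lesssim\|(I+H)^\alpha u\|.
$$

Induction on $\lceil\alpha\rceil$ completes the proof. ∎

## 3. Proof of Theorem 2

Write $X_i=\sum_{a=1}^dq_{ia}\partial_a$. Then $\sum_iX_i^*X_i=L_c$, where $c_{ab}=\sum_iq_{ia}q_{ib}\in C_b^\infty$ for $a,b\ge1$ and the other entries vanish. Moreover $h(v)=\sum_i\|X_iv\|^2$.

We have to verify (A). The key inequality does not use the Hörmander condition.

**Lemma 6.** *Let $Y$ be a bracket of length $\ell$. There is $t_0>0$ such that, for all $v\in W^\infty$ and $0<t\le t_0$,*

$$
\|Yv\|\lesssim t^{1-\ell}h(v)^{1/2}+t\,\|\nabla v\|+t^\ell\,\|\nabla^2v\|.\tag{5}
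$$

*Proof.* Let $\exp(tX_i)$ be the flow of $X_i$ and put $e^{tX_i}f=f\circ\exp(tX_i)$. Following the way $Y$ is written as a bracket, define $U_Y(t)$ recursively by

$$
U_{X_i}(t)=e^{tX_i},\qquad U_{[X_i,Z]}(t)=e^{tX_i}\,U_Z(t)\,e^{-tX_i}\,U_Z(t)^{-1}.
$$

Thus $U_Y(t)=T_1\cdots T_n$ is a fixed finite product of operators $e^{\pm tX_i}$, and it has the form

$$
U_Y(t)f(x)=f(x+w_t(x)),\qquad w_0=0.
$$

All derivatives of $w_t(x)$ in $(t,x)$ are bounded on $[-1,1]\times\mathbb R^d$. For a single flow this follows by differentiating the differential equation and using Gronwall's inequality. For a product it follows by the chain rule. We now estimate $U_Y(t)v-v$ in two ways.

*Step 1: an upper bound.* The flows and their inverses have bounded Jacobians, so the operators $e^{tX_i}$ are uniformly bounded on $L^2$ for $|t|\le1$. The identities

$$
e^{tX_i}v-v=\int_0^te^{sX_i}X_iv\,ds,\qquad T_1\cdots T_n-I=\sum_{k=1}^nT_1\cdots T_{k-1}(T_k-I)
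$$

therefore give

$$
\|U_Y(t)v-v\|\lesssim t\,h(v)^{1/2}\qquad(0<t\le1).\tag{6}
$$

*Step 2: the displacement.* For smooth $f$, the Taylor series of $U_Y(t)f$ at $t=0$ is obtained by multiplying the formal series $\sum_k(\pm tX_i)^k/k!$ and applying the product to $f$. As formal power series,

$$
U_Y(t)=I+t^\ell Y+O(t^{\ell+1}).
$$

This is clear for $\ell=1$. For the induction step, if $V=I+tX_i+O(t^2)$ and $U=I+t^\ell Z+O(t^{\ell+1})$, then

$$
VUV^{-1}U^{-1}-I=[V-I,U-I]\,V^{-1}U^{-1}=t^{\ell+1}[X_i,Z]+O(t^{\ell+2}).
$$

Apply the expansion to the coordinate functions, and write $Y(x)$ for the coefficient vector of $Y$. Since $\partial_t^{\ell+1}w_t$ and $\partial_t\nabla_xw_t$ are bounded, we obtain, uniformly in $x$,

$$
|w_t(x)-t^\ell Y(x)|\lesssim t^{\ell+1},\qquad|w_t(x)|\lesssim t^\ell,\qquad|\nabla_xw_t(x)|\lesssim t.\tag{7}
$$

*Step 3: Taylor's formula in space.* We have

$$
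|v(x+w_t(x))-v(x)-w_t(x)\cdot\nabla v(x)|\le|w_t(x)|^2\int_0^1|\nabla^2v(x+\theta w_t(x))|\,d\theta.
$$

Choose $t_0\le1$ so that $w_t$ is $\frac12$-Lipschitz for $0<t\le t_0$. For $0\le\theta\le1$, the map $x\mapsto x+\theta w_t(x)$ is then injective, with Jacobian at least $2^{-d}$. Taking $L^2$ norms and using (7), we get

$$
\|U_Y(t)v-v-t^\ell Yv\|\lesssim t^{\ell+1}\|\nabla v\|+t^{2\ell}\|\nabla^2v\|.
$$

Combine this with (6) and divide by $t^\ell$. ∎

**Proof of Theorem 2.** There are finitely many brackets of length $\ell\le r$. Apply (5) to each of them with $t=\delta^{1/\ell}$. For $\delta\le1$ we have $t\le\delta^{1/r}$ and $t^{1-\ell}=t/\delta\le\delta^{1/r-1}$. Each $\partial_a$ is a combination of these brackets with bounded coefficients. Hence there are $C_0,\delta_0>0$ such that

$$
\|\nabla v\|\le C_0\Big(\delta^{1/r-1}h(v)^{1/2}+\delta^{1/r}\|\nabla v\|+\delta\,\|\nabla^2v\|\Big)\tag{8}
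$$

for all $v\in W^\infty$ and $0<\delta\le\delta_0$. Fix $\varepsilon\in(0,\delta_0]$ with $C_0(\varepsilon^{1/r}+2\varepsilon)\le\frac12$.

Let $j\ge1$ and let $v\in L^2$ have spectrum in $2^{j-1}\le|\xi|\le2^{j+1}$. Take $\delta=\varepsilon2^{-j}$. Since $\|\nabla^2v\|\le2^{j+1}\|\nabla v\|$, the last two terms of (8) contribute at most $\frac12\|\nabla v\|$. Therefore

$$
2^{j-1}\|v\|\le\|\nabla v\|\lesssim2^{j(1-1/r)}h(v)^{1/2},
$$

that is, $4^{j/r}\|v\|^2\lesssim h(v)$. This proves (A) with $\gamma=1/r$.

The coefficients are in $C_b^\infty$, so Theorem 1 gives the domain inclusion and (1) for every $\alpha\ge0$. The case $\alpha=\frac12$ gives (S). ∎
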